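# Collective dynamics of flexible molecular glass formers: an exact comparison with a rigid-molecule liquid

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the collective dynamics of a liquid of flexible molecules coupled to a Langevin thermostat, and compare it with a liquid of rigid molecules moving in the potential of mean force. Under static hypotheses on the internal coordinates, we prove that the two coherent spectra agree within a bounded factor at every momentum and frequency, up to a flat microscopic background. The factor depends neither on the number of molecules nor on the structural relaxation time. The non-ergodicity parameters are exactly equal, and a mode-coupling power law in one liquid holds in the other with the same exponent and critical temperature. For stiff modes and separable kinetic energy the factor tends to one, with an optimal leading error. Coriolis and centrifugal couplings change the low-frequency spectrum by at most a further bounded factor. We discuss the consequences for the maxima of the relaxation time found in simulations of flexible ortho-terphenyl.

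## I. INTRODUCTION

How much molecular detail is needed to describe the slowing down of a supercooled liquid is an old question in the physics of the glass transition. Mode Coupling Theory (MCT) [1] and its molecular version [2] predict a common scenario for atoms and for rigid molecules. Ortho-terphenyl (OTP) has been a principal test case, both in coherent neutron scattering [3] and in simulations of a rigid three-site model [4].

Mossa, Ruocco and Sampoli [5] simulated a flexible model of OTP [6]. They found the MCT scenario in the collective dynamics, with a relaxation time that follows $S(q)/q^2$ up to $q\simeq30$ nm$^{-1}$. They took its maximum near $22$ nm$^{-1}$ as the signature of a coupling to internal motions, beyond the reach of rigid models.

Later work showed that the rigid three-site model shares many features of the neutron data, and traced an anomaly near $9$ nm$^{-1}$ to correlations of the molecular centers [7,8]. Experiments on phenylalkanes indicate that the influence of flexibility fades on supercooling [9]. These studies concern particular systems over accessible times. They do not tell what flexibility can do as the relaxation time diverges.

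The natural rigid counterpart of a flexible liquid moves in the potential of mean force [10], and this kind of reduction has a mathematical literature. For overdamped dynamics there are time-uniform entropy estimates [11] and eigenvalue estimates [12]. For inertial dynamics, the entropy bound of Duong *et al.* [13] grows linearly with time and requires the retained coordinates to be linear. Autocorrelations have been analyzed for linear systems [14], and the limit of stiff constraints in Ref. [15]. The glass problem needs a bound on the *relative* error that survives inertia, the thermodynamic limit and a diverging relaxation time.

In the present paper we prove such a bound, frequency by frequency. We do not use MCT or any assumption on how the liquid as a whole relaxes. To our knowledge, no comparison of this kind was available for inertial dynamics.

The plan is the following. Sec. II recalls the predictions to be compared, and Sec. III defines the model. Sec. IV contains the main theorems, and Sec. V adds the couplings between rotation and internal motion. Sec. VI derives the consequences for the scattering functions, and Sec. VII gives the conclusions and limitations.

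## II. MODE-COUPLING PREDICTIONS IN SPECTRAL FORM

For a real observable $f$ we write

$$F(t)=\langle f(t)f(0)\rangle,\qquad \hat F(z)=\int_0^\infty e^{-zt}F(t)\,dt,\qquad \mathrm{Re}\,z>0 .$$

The observable may be a vector, in which case products are summed over its components. Taking the real and imaginary parts of $N^{-1/2}\sum_{j,a}b_ae^{i\mathbf q\cdot\mathbf r_{ja}}$ gives the coherent scattering function $F(q,t)$, with $F(q,0)=S(q)$. The sites $a$ may be molecular centers, ring centers or atoms.

The dynamic structure factor and the integrated relaxation time are

$$S(q,\omega)=\frac1\pi\lim_{\eta\downarrow0}\mathrm{Re}\,\hat F(q,\eta+i\omega),\qquad \tau(q)=\frac{\pi S(q,0)}{S(q)} .$$

Above the critical temperature $T_c$, MCT predicts [1]

$$\tau(q)\propto(T-T_c)^{-\gamma},\qquad S(q,\omega)\propto\omega^{a-1},\qquad S(q,\omega)\propto\omega^{-1-b}. \tag{1}$$

The last two laws hold in the critical and von Schweidler windows respectively. Below $T_c$ there is an elastic line of weight $f_qS(q)$, where $f_q$ is the non-ergodicity parameter. De Gennes narrowing [16] is the statement that $\tau(q)$ follows $S(q)/q^2$.

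## III. MODEL

We consider $N$ molecules in a periodic box and set $k_B=1$. Let $X$ collect the positions and orientations of the molecular frames. Let $s$ collect the internal coordinates, which are real amplitudes or periodic torsion angles. With mass-weighted momenta $P$ and $p$, the energy is

$$\tfrac12|P|^2+\tfrac12|p|^2+U(X,s).$$

The kinetic energy is thus separable. This restriction is removed in Sec. V.

The generator of the Langevin dynamics is

$$L=A-\nabla_XU\cdot\nabla_P+p\cdot\nabla_s-\nabla_sU\cdot\nabla_p+(T\nabla_P-P)\cdot\Gamma\nabla_P+\zeta(T\nabla_p-p)\cdot\nabla_p .$$

Here $A$ generates free rigid-body motion, $\zeta>0$ is the friction on the internal modes, and $\Gamma(X)\ge0$ is a friction matrix with a smooth square root. Apart from a positive quadratic form in the real amplitudes, $U$ has bounded derivatives of all orders at each fixed $N$.

The **rigid liquid** has only the variables $(X,P)$. It has the same inertia, the same $\Gamma$, and the potential

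$$U_0(X)=-T\ln\int e^{-U(X,s)/T}\,ds .$$

Its generator is $L_0$, and all its quantities carry the subscript 0. Every static correlation of the frames is the same in the two liquids.

We denote by $\langle\cdot\rangle_X$ the thermal average over $s$ with the frames clamped. To an observable $f$ corresponds the rigid observable $\bar f=\langle f\rangle_X$.

Let $H_{ss}=\nabla_s\nabla_sU$ and $H_{sX}=\nabla_s\nabla_XU$. We assume that there are positive constants $K,g,k$ such that, in every configuration,

- **(H1)** $\|H_{ss}\|\le K$;
- **(H2)** $|H_{sX}y|^2\le g\,y\cdot\Gamma y$ for every $y$;
- **(H3)** $\mathrm{Var}_X(\varphi)\le(T/k)\langle|\nabla_s\varphi|^2\rangle_X$ for every $\varphi(s)$.

For $\Gamma=\zeta$ and $\|H_{sX}\|\le\kappa$, one has $g=\kappa^2/\zeta$. Condition (H3) is a Poincaré inequality. It says that the internal coordinates do not freeze on their own when the frames are clamped. Nothing is assumed about the barriers of $U_0$.

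We now check that these constants can be independent of $N$.

*Conditions (H1) and (H2).* Take smooth site-site pair energies $v_{ij}$ that vanish when the centers $\mathbf R_i,\mathbf R_j$ are farther apart than $r_c$. Cap the Lennard-Jones core at a finite height, and let the site positions stop depending on $s$ beyond a large amplitude.

To control arbitrarily crowded configurations, put $n_i=\sum_{l\ne i}w(\mathbf R_i-\mathbf R_l)$, where $w$ is the periodization of $\exp(2-\sqrt{1+r^2/r_c^2})$. Let $\theta_i=\theta(n_i)$ go smoothly from 1 to 0 as $n_i$ goes from $n_*$ to $n_*+1$. Use the intermolecular energy

$$\sum_{i<j}\theta_i\theta_jv_{ij}+E_*\sum_i(1-\theta_i).$$

This is the usual energy unless a local density exceeds the threshold $n_*$, which may be arbitrarily large, as may the penalty $E_*$.

A molecule with $n_i\le n_*+1$ has at most $n_*+1$ partners, and a ball of diameter $r_c$ holds at most $n_*+2$ such molecules. Moreover, $w$ decays exponentially and its derivatives are bounded by multiples of $w$. The absolute row sums of the Hessian are therefore bounded independently of $N$, and so is its norm.

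*Condition (H3).* If $H_{ss}\ge k>0$, it is the Brascamp-Lieb inequality [17]. Torsions with several wells are covered by a known criterion [18]. Suppose that each molecule, with everything else fixed, satisfies (H3) with constant $k_1$. Suppose also that the part of $H_{ss}$ coupling different molecules has norm at most $K'<k_1$. Then (H3) holds with $k=k_1-K'$.

To see this, put $\mathcal A_j=T\Delta_{s_j}-\nabla_{s_j}U\cdot\nabla_{s_j}$ and $\mathcal A=\sum_j\mathcal A_j$. Bochner's identity gives

$$\langle(\mathcal A\varphi)^2\rangle_X\ge\sum_j\langle(\mathcal A_j\varphi)^2\rangle_X-TK'\langle|\nabla_s\varphi|^2\rangle_X\ge T(k_1-K')\langle|\nabla_s\varphi|^2\rangle_X ,$$

which is equivalent to (H3). Any bounded torsional potential has $k_1>0$ [17].

## IV. FLEXIBLE AND RIGID MOLECULES

Write $\|\varphi\|^2=\langle|\varphi|^2\rangle$, and let $\Theta$ reverse all momenta. Let $\mathcal C$ be the class of smooth functions whose derivatives of every order grow at most exponentially in $(P,s,p)$.

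We take a real $f(X,P,s)\in\mathcal C$ that is even or odd under $\Theta$, and put

$$B=T\|\nabla_sf\|^2/g .$$

For molecular centers of mass $B=0$. For any site density $B\le\text{const}\times Tq^2/g$ uniformly in $N$, because $\nabla_{s_j}f$ involves only molecule $j$.

**Theorem 1.** *Assume (H1)–(H3). Let $F$ be the correlator of $f$ in the flexible liquid and $F_0$ that of $\bar f$ in the rigid liquid. For every $\mathrm{Re}\,z>0$,*

$$|\hat F(z)-\hat F_0(z)|\le\varepsilon\Big(\sqrt{\mathrm{Re}\,\hat F(z)}+\sqrt B\Big)\Big(\sqrt{\mathrm{Re}\,\hat F_0(z)}+\sqrt B\Big), \tag{2}$$

*with*

$$\varepsilon=\varepsilon_1=\frac1k\sqrt{\frac g\zeta}\,\Big[\zeta+(1+\sqrt2)\big(K+\sqrt{g\zeta}\big)^{1/2}\Big].$$

The constant $\varepsilon_1$ need not be small.

For stiff vibrations we can do better. Let all the $s$ be real amplitudes. Let $\Omega$ be a constant diagonal matrix of frequencies $\omega_\alpha\ge\omega_0>0$, with equality for some $\alpha$, and suppose $\|H_{ss}-\Omega^2\|\le K_1$. Define

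$$\chi=\sup_{\alpha,\omega}\frac1{|\omega_\alpha^2-\omega^2+i\zeta\omega|},\qquad \psi=\sup_{\alpha,\omega}\frac{|\zeta+i\omega|}{|\omega_\alpha^2-\omega^2+i\zeta\omega|}.$$

**Theorem 2.** *If (H2) holds and $K_1\chi<1$, then (2) holds with*

$$\varepsilon=\varepsilon_2=\frac{g\,\psi}{(\omega_0^2-K_1)(1-K_1\chi)} .$$

As $\omega_0\to\infty$ at fixed $\zeta$, we have $\chi\simeq1/(\zeta\omega_0)$ and $\psi\to1/\zeta$. The hypothesis therefore holds for all sufficiently stiff molecules, at any temperature and density. For $\Gamma=\zeta$,

$$\varepsilon_2\simeq\frac{\kappa^2}{\zeta^2\omega_0^2}.$$

The proof has five steps. The covariance estimate of Step 2 is borrowed from two-scale methods [11,19], and the mixed gradient term of Step 4 from Villani's hypocoercivity [20]. The new point is that the internal gradient of the resolvent is controlled by the dissipation *at the same frequency*, with no constant that involves the slow dynamics.

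*Step 1: dissipation.* The linearized equations of motion have coefficients growing at most linearly in the momenta, and the square root of the shifted energy has bounded drift and noise. Hence $e^{tL}$ preserves $\mathcal C$, which is a core for $L$. The same is true for $L_0$.

Integration by parts gives, on the domain of $L$,

$$-\langle\varphi^*L\varphi'\rangle-\langle(L\varphi)^*\varphi'\rangle=2\mathcal E(\varphi,\varphi'), \tag{3}$$

where

$$\mathcal E(\varphi,\varphi')=T\langle\nabla_P\varphi^*\cdot\Gamma\nabla_P\varphi'\rangle+T\zeta\langle\nabla_p\varphi^*\cdot\nabla_p\varphi'\rangle .$$

Let $u=(z-L)^{-1}f$ and $u_0=(z-L_0)^{-1}\bar f$, and put

$$V=\nabla_su,\qquad W=\nabla_pu,\qquad Y=\nabla_Pu,\qquad Y_0=\nabla_Pu_0 .$$

Since $\hat F=\langle fu\rangle$, the dissipation satisfies

$$D\equiv\mathcal E(u,u)=\mathrm{Re}\,\hat F-(\mathrm{Re}\,z)\|u\|^2\le\mathrm{Re}\,\hat F .$$

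Likewise $D_0\le\mathrm{Re}\,\hat F_0$. By (H2),

$$T\zeta\|W\|^2\le D,\qquad T\|H_{sX}Y\|^2\le gD,\qquad T\|H_{sX}Y_0\|^2\le gD_0 . \tag{4}$$

*Step 2: the difference of the correlators.* On functions of $(X,P)$, the two generators differ only through the force. Therefore

$$(z-L)(u-u_0)=r,\qquad r=f-\bar f-\nabla_X(U-U_0)\cdot Y_0 .$$

By the definition of $U_0$ we have $\langle r\rangle_X=0$. Also $\nabla_sr=\nabla_sf-H_{sX}Y_0$. By (H3) and (4), $r$ is square integrable, and approximation from the core shows that $u_0$ lies in the domain of $L$.

Now $\langle fu_0\rangle=\langle\bar fu_0\rangle=\hat F_0$, and the transpose of $L$ is $\Theta L\Theta$. Hence

$$\hat F-\hat F_0=\langle f\,(z-L)^{-1}r\rangle=\pm\langle(\Theta u)\,r\rangle ,$$

where the sign is the parity of $f$.

At fixed $(X,P,p)$, the last average is a covariance over $s$. Applying (H3) to both factors, and then (4), we obtain

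$$|\hat F-\hat F_0|\le\frac Tk\|V\|\big(\|\nabla_sf\|+\|H_{sX}Y_0\|\big)\le\frac{\sqrt{gT}}k\,\|V\|\big(\sqrt{D_0}+\sqrt B\big). \tag{5}$$

It remains to bound $V$.

*Step 3: equations for the gradients.* Put $\mathcal D=z-L$. Differentiating $\mathcal Du=f$ with respect to $s$ and $p$ gives

$$\mathcal DV=J\equiv\nabla_sf-H_{ss}W-H_{sX}Y,\qquad \mathcal DW=V-\zeta W . \tag{6}$$

No derivative of $u$ with respect to $X$ appears.

We must check that $V$ and $W$ lie in the domain of $L$. The gradients $V_t,W_t,Y_t$ of $e^{tL}f\in\mathcal C$ obey

$$\partial_t\begin{pmatrix}V_t\\W_t\end{pmatrix}=(L+\mathsf M)\begin{pmatrix}V_t\\W_t\end{pmatrix}+\begin{pmatrix}(1-H_{ss})W_t-H_{sX}Y_t\\0\end{pmatrix},\qquad \mathsf M=\begin{pmatrix}0&-1\\1&-\zeta\end{pmatrix}.$$

The operator $L+\mathsf M$ generates a contraction semigroup. The source is square integrable in time, because $\int_0^\infty\mathcal E(e^{tL}f,e^{tL}f)\,dt\le\|f\|^2/2$.

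The Laplace transform of Duhamel's formula then expresses $(V,W)$ as $(z-L-\mathsf M)^{-1}$ applied to a square-integrable function. This proves the domain statement and justifies (6).

*Step 4: proof of Theorem 1.* Introduce the nonnegative Hermitian form

$$\mathcal N(\varphi,\varphi')=(\mathrm{Re}\,z)\langle\varphi^*\varphi'\rangle+\mathcal E(\varphi,\varphi').$$

By (3), $2\mathcal N(\varphi,\varphi')=\langle\varphi^*\mathcal D\varphi'\rangle+\langle(\mathcal D\varphi)^*\varphi'\rangle$. The frequency $\mathrm{Im}\,z$ has cancelled. Inserting (6), we find

$$\mathcal N(V,V)\le\|V\|\|J\|,\qquad \mathcal N(W,W)\le\|V\|\|W\|,$$

$$\|V\|^2=2\mathcal N(V,W)+\zeta\langle V^*\cdot W\rangle-\langle J^*\cdot W\rangle .$$

Let $x=(\|J\|\|W\|)^{1/2}$. The Cauchy-Schwarz inequality for $\mathcal N$ gives $|\mathcal N(V,W)|\le x\|V\|$, so

$$\|V\|^2\le(2x+\zeta\|W\|)\|V\|+x^2 .$$

Solving this quadratic inequality,

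$$\|V\|\le\zeta\|W\|+(1+\sqrt2)\,x .$$

By (4) and (H1),

$$\|W\|\le\frac{\sqrt D}{\sqrt{T\zeta}},\qquad \|J\|\le\big(K+\sqrt{g\zeta}\big)\frac{\sqrt D+\sqrt B}{\sqrt{T\zeta}} .$$

Substitution in (5) yields

$$|\hat F-\hat F_0|\le\varepsilon\big(\sqrt D+\sqrt B\big)\big(\sqrt{D_0}+\sqrt B\big) \tag{7}$$

with $\varepsilon=\varepsilon_1$. This implies (2). ∎

*Step 5: proof of Theorem 2.* Since $\chi\ge\omega_0^{-2}$, we have $K_1<\omega_0^2$, and (H3) holds with $k=\omega_0^2-K_1$.

Eliminating $V$ from (6) gives

$$(\mathcal D^2+\zeta\mathcal D+\Omega^2)W=J',\qquad V=(\mathcal D+\zeta)W,$$

where $J'=\nabla_sf-(H_{ss}-\Omega^2)W-H_{sX}Y$.

We use von Neumann's inequality [21] in the following form. If $-\mathcal D$ generates a contraction semigroup on a Hilbert space and $\phi$ is a rational function bounded in the closed right half-plane, then $\|\phi(\mathcal D)\|\le\sup_\omega|\phi(i\omega)|$.

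Applied to each mode, it gives $\|W\|\le\chi\|J'\|$ and $\|V\|\le\psi\|J'\|$. By (4),

$$\|J'\|\le K_1\chi\|J'\|+\sqrt{g/T}\,\big(\sqrt D+\sqrt B\big).$$

Solving for $\|J'\|$ and substituting in (5) gives (7) with $\varepsilon=\varepsilon_2$. ∎

*Bounded ratios.* For $y,y'\ge0$, the inequality $|y-y'|\le\varepsilon\sqrt{yy'}$ is equivalent to

$$\Lambda^{-1}y'\le y\le\Lambda y',\qquad \Lambda(\varepsilon)=\Big(\tfrac\varepsilon2+\sqrt{1+\tfrac{\varepsilon^2}4}\Big)^2 . \tag{8}$$

If $B=0$, Eq. (2) thus bounds the ratio of $\mathrm{Re}\,\hat F$ to $\mathrm{Re}\,\hat F_0$ by $\Lambda(\varepsilon)$. In general, $(\sqrt y+\sqrt B)^2\le2(y+B)$, so the ratio of $\mathrm{Re}\,\hat F+B$ to $\mathrm{Re}\,\hat F_0+B$ is bounded by $\Lambda(2\varepsilon)$.

*Optimality.* The proofs apply unchanged to a real coordinate $X$ with quadratic energy. Take

$$U=\tfrac12\nu^2X^2+\tfrac12\omega_0^2\big(s-\kappa X/\omega_0^2\big)^2,\qquad \Gamma=\zeta,\qquad f=P .$$

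The linear equations of motion give

$$\hat F_0=\frac T{z+\zeta+\nu^2/z},\qquad \hat F=\frac T{z+\zeta+\nu^2/z+M},\qquad M=\frac{\kappa^2}{\omega_0^2}\,\frac{z+\zeta}{z^2+\zeta z+\omega_0^2}.$$

On the imaginary axis,

$$\frac{|\hat F-\hat F_0|}{\sqrt{\mathrm{Re}\,\hat F\;\mathrm{Re}\,\hat F_0}}=\frac{|M|}{\sqrt{\zeta(\zeta+\mathrm{Re}\,M)}} .$$

Here $\sup|M|/\zeta=\varepsilon_2$. No constant below $\varepsilon_2/\sqrt{1+\varepsilon_2}$ is therefore possible, and Theorem 2 is optimal to leading order for every friction.

At $z=i\nu$ with $\nu\to0$, the ratio of the two spectra tends to $1+\kappa^2/\omega_0^4$. For $\zeta\to\infty$ we have $\varepsilon_1\to\kappa/\omega_0^2$, and $\Lambda(\varepsilon_1)\sim\varepsilon_1^2$ when $\varepsilon_1$ is large. Theorem 1 is thus asymptotically optimal in that regime. The ratio diverges as $k=\omega_0^2\to0$, so (H3) cannot be dropped.

## V. CORIOLIS AND CENTRIFUGAL COUPLINGS

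The true kinetic energy defines a metric $G$ on configuration space, in which the inertia depends on $s$ and rotation couples to internal motion. Let $G'$ be the separable metric used so far.

We compare the two flexible liquids with these metrics. They have the same configurational Gibbs distribution, and friction $\zeta$ acts on all velocities. For each metric, $U$ now denotes the potential relative to its own volume element, so the two potentials differ by a one-molecule Jacobian term.

Assume that $\sigma^{-1}G'\le G\le\sigma G'$, and that

$$T\,\mathrm{Ric}+\mathrm{Hess}\,U\ge-K_2$$

for both metrics. The metrics are block diagonal over the molecules. For the models of Sec. III, with the kinetic couplings switched off beyond a large amplitude, $\sigma$ and $K_2$ are therefore independent of $N$.

**Theorem 3.** *Let $f$ depend on positions only, and let $\hat F_G$ and $\hat F$ be its transformed correlators for the true and separable kinetic energies. Put $B'=\|f\|^2/\zeta$ and $c^2=2+2K_2/\zeta^2$. For $\mathrm{Re}\,z>0$ and $|z|\le\zeta$,*

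$$\frac1{\sigma\Lambda(c)^2}\le\frac{\mathrm{Re}\,\hat F_G+B'}{\mathrm{Re}\,\hat F+B'}\le\sigma\Lambda(c)^2 .$$

*Proof.* We pass through the overdamped dynamics, using the standard first-order corrector (see, e.g., Ref. [22]).

Fix one of the metrics. Let $L$, $u$, $D$ and $\hat F$ refer to its Langevin dynamics, with velocity $v$. Put

$$L_d=(T\Delta-\nabla U\cdot\nabla)/\zeta,\qquad h=(z-L_d)^{-1}f,\qquad \hat F_d=\langle fh\rangle .$$

The overdamped dissipation is $D_d=T\|\nabla h\|^2/\zeta\le\mathrm{Re}\,\hat F_d$.

A direct computation gives

$$(z-L)\Big(h+\frac{v\cdot\nabla h}\zeta\Big)=f+r,\qquad r=\frac{z\,v\cdot\nabla h-\mathrm{Hess}\,h(v,v)+T\Delta h}\zeta .$$

As in Step 2, $\hat F-\hat F_d=-\langle(\Theta u)r\rangle$. The Maxwell average of $r$ vanishes, so the Gaussian Poincaré inequality gives

$$|\hat F-\hat F_d|^2\le(D/\zeta)\,\|r\|^2 .$$

The Gaussian moments and Bochner's formula [17] give, respectively,

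$$\zeta^2\|r\|^2=|z|^2T\|\nabla h\|^2+2T^2\|\mathrm{Hess}\,h\|^2,$$

$$T^2\|\mathrm{Hess}\,h\|^2\le\zeta^2\|L_dh\|^2+K_2T\|\nabla h\|^2 .$$

These estimates also justify the computation, by approximating $h$ with compactly supported functions.

Since $-L_d$ is self-adjoint and nonnegative, $\|L_dh\|\le\|f\|$. For $|z|\le\zeta$ we conclude that

$$|\hat F-\hat F_d|\le c\sqrt{D\,(D_d+B')} . \tag{9}$$

By (8), replacing the inertial dynamics by the overdamped one changes $\mathrm{Re}\,\hat F+B'$ by a factor of at most $\Lambda(c)$.

Next, let $h$ and $h'$ be the overdamped resolvents for $G$ and $G'$, and let $\mathcal E_d$ and $\mathcal E'_d$ be their bilinear Dirichlet forms. Testing each resolvent equation with the other solution gives

$$\hat F_d-\hat F_d'=\mathcal E_d'(h,h')-\mathcal E_d(h,h').$$

Diagonalizing the two metrics simultaneously at each point, we find

$$|\hat F_d-\hat F_d'|\le\big(\sigma^{1/2}-\sigma^{-1/2}\big)\sqrt{D_dD_d'} . \tag{10}$$

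By (8), this costs a factor $\sigma$. Using (9) once for each metric completes the proof. ∎

## VI. NEUTRON SCATTERING

We now take $f$ to be a site density. We assume that the constants above are bounded as $N\to\infty$ in the temperature range considered, and that $S(q)$ is bounded. Since the inequalities are uniform, they pass to any thermodynamic limit along which the spectra converge.

*Spectra and relaxation times.* Letting $\mathrm{Re}\,z\downarrow0$ gives, as an inequality between measures,

$$\Lambda^{-1}\big[S_0(q,\omega)+B/\pi\big]\le S(q,\omega)+B/\pi\le\Lambda\big[S_0(q,\omega)+B/\pi\big]. \tag{11}$$

Here $\Lambda=\Lambda(2\varepsilon)$, or $\Lambda(\varepsilon)$ when $B=0$. With the true kinetic energy, (11) holds for $|\omega|<\zeta$, with $B+B'$ in place of $B$ and the extra factor $\sigma\Lambda(c)^2$.

The background is microscopic and does not grow with $\tau$. Each law in (1), understood as a two-sided bound up to constants where the spectrum dominates the background, therefore holds in one liquid exactly when it holds in the other. The values of $T_c$, $\gamma$, $a$ and $b$ are the same. The statement applies equally to any other law of divergence of $\tau$.

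*Non-ergodicity parameters.* These are equal, and not merely comparable. For real $z>0$ put $\Phi(z)=z\hat F(z)$. Since $f$ is even,

$$\frac{d\hat F}{dz}=-\langle(\Theta u)u\rangle\ge-\|u\|^2 ,$$

and hence $D\le\Phi'(z)$. Equation (7) becomes

$$|\Phi-\Phi_0|\le\varepsilon\big(\sqrt{z\Phi'}+\sqrt{zB}\big)\big(\sqrt{z\Phi_0'}+\sqrt{zB}\big). \tag{12}$$

In terms of the spectrum,

$$\Phi=\int\frac{z^2}{z^2+\omega^2}\,S(q,\omega)\,d\omega,\qquad z\Phi'=\int\frac{2z^2\omega^2}{(z^2+\omega^2)^2}\,S(q,\omega)\,d\omega .$$

Take first $N\to\infty$ and then $z\to0$. By dominated convergence, $z\Phi'\to0$ and $\Phi$ tends to the weight of the elastic line. The same holds for $\Phi_0$. Equation (12) then shows that $f_qS(q)$ is identical in the two liquids.

The same argument applied to (9) and (10) extends this equality to the true kinetic energy.

*Time domain.* For separable kinetic energy and $B=0$, we invert the Fourier transform along $\mathrm{Re}\,z=\eta$. Equation (2) and the Cauchy-Schwarz inequality give $e^{-\eta|t|}|F-F_0|\le\varepsilon S(q)$, and we let $\eta\downarrow0$.

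For a general site density, (H3) gives $\|f-\bar f\|^2\le\delta\equiv T\|\nabla_sf\|^2/k$. Replacing $f$ by $\bar f$ changes $F$ by at most $2\sqrt{\delta S(q)}$. Consequently

$$\sup_t|F(q,t)-F_0(q,t)|\le\varepsilon S(q)+2\sqrt{\delta S(q)} . \tag{13}$$

For stiff molecules the right side vanishes as $\omega_0\to\infty$, however long the $\alpha$ relaxation lasts.

Choosing for $f$ the center-of-mass velocity of one molecule shows in the same way that the diffusion coefficients agree within $\Lambda(\varepsilon)$.

*Momentum dependence.* For the molecular centers, $S(q)$ is the same in the two liquids. The de Gennes ratio $q^2\tau(q)/S(q)$ therefore agrees within $\Lambda$ at every $q$.

For rings and atoms, (11) gives the same conclusion once $\tau(q)S(q)$ is large compared with $B$, with both times normalized by the same $S(q)$. Any maximum of $\tau(q)$ with contrast above $\Lambda^2$ is then present in the rigid liquid too. Under Theorem 2, $\Lambda\to1$ in the stiff limit, and the whole curve is reproduced.

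The rigid observable $\bar f$ is a site density whose molecular form factor is averaged over $s$ in the given environment. Using instead the density $f^{0}$ of undeformed molecules changes $F_0(q,t)$ by at most the static quantity $\|\bar f-f^0\|(\|\bar f\|+\|f^0\|)$.

A maximum at intramolecular momenta, such as the one near $22$ nm$^{-1}$ in Ref. [5], thus does not by itself show that a theory needs internal degrees of freedom. Nor does a slow tail in the correlator of an internal coordinate. Theorem 1, applied to that coordinate, compares its spectrum with that of its conditional mean, which is an observable of the rigid liquid.

## VII. SUMMARY AND CONCLUSIONS

We have compared the collective dynamics of flexible molecules with that of rigid molecules having the same static correlations of the frames.

If the internal coordinates satisfy (H1)–(H3), the two liquids have equal non-ergodicity parameters. Their spectra are comparable at every momentum and frequency, so they share any critical temperature and critical exponents. For stiff modes the relative error is of order $\kappa^2/(\zeta\omega_0)^2$, and this is optimal. The true kinetic energy preserves the plateaus and the exponents.

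The MCT scenario observed for one flexible model in Ref. [5] is thereby tied, for a whole class of thermostatted models, to that of a rigid liquid. With bounded curvatures and at positive temperature, flexibility can change the scenario only if the internal coordinates lose their spectral gap when the frames are clamped.

The result has four limitations:

1. A thermostat is required. The constants diverge as the friction vanishes, so strictly Newtonian dynamics is not covered.
2. The rigid potential $U_0$ is many-body and depends on temperature. A rigid model with the bare pair potential may have a different $T_c$.
3. The constants are worst-case bounds for regularized interactions. We have not evaluated them for the force field of Ref. [6], nor verified (H3) for its torsions.
4. We have shown that the MCT laws transfer between the two liquids, not that either liquid obeys them.

For OTP, the remaining question is whether the side rings satisfy (H3). This concerns only the equilibrium distribution at clamped frames and does not require following the structural relaxation.
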